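\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\erl}{\mathrm{erl}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\sym}{\mathrm{sym}}

\title{Optimal local error control for extreme rank length and area envelopes in permutation inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global envelopes display the outcome of a permutation test for functional or image data. For the extreme rank length (ERL) and area measures it is known that, in the absence of pointwise ties, the observed statistic crosses the envelope somewhere exactly when the global test rejects. We determine how far the individual crossings can be trusted. We construct an envelope that keeps the equivalence for all data, ties included. Without ties, its strong family-wise error rate is at most $\min\{1,\alpha+(n-2)/N\}$ for $n\ge2$ locations and $N-1$ permutations. For every $n$, $N$ and attainable level $\alpha$, this is the smallest worst-case rate of any rule that has the equivalence and treats the locations symmetrically. For arbitrary randomized rules we find the smallest rate asymptotically, uniformly in $n$; it differs between the two measures. Exact strong control, recently obtained for the continuous rank measure, therefore does not extend to ERL and area. The new envelope does, however, come with a bound on its false crossings that holds with confidence at least $1-\alpha$ in finite samples.
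\end{abstract}

\section{Introduction}

Permutation inference for a general linear model (GLM) with an image as response produces a test statistic at each of $n$ locations, for the data and for $J$ permutations of the data. The $p$-min correction for multiplicity \citep{WY93} adapts to the null distribution at every location, but it loses its power to ties when $n$ is large compared with $J$. \citet{MMKN22} break these ties by three measures: the extreme rank length (ERL) of \citet{M17} and \citet{NN16}, the continuous rank (Cont) of \citet{Hahn15}, and the area rank (Area). Their envelope is the pointwise maximum of the $100(1-\alpha)\%$ least extreme curves. Their Theorem 2.1 states that, if there are no pointwise ties, the observed curve exceeds this envelope somewhere if and only if the global $p$-value is at most $\alpha$.

That theorem controls the family-wise error rate (FWER) only weakly, that is, when the null hypothesis holds everywhere. Reading each crossing as a discovery requires strong control. \citet{XR20} studied pointwise adjusted $p$-values for envelope tests, including a step-down $p$-min version. The closest work is that of \citet{MKM26}. They point out that the earlier envelopes can be liberal for local hypotheses, and they introduce step-down envelopes. For Cont they obtain exact strong control. For ERL and Area, the two measures that accumulate evidence over locations, they obtain it asymptotically in the number of permutations.

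Exact strong control can always be had by closed testing, and \citet{C26} give shortcuts for lexicographic statistics related to ERL. A closed test may, however, reject no location although the global test rejects, and then the graphical interpretation is lost. This is the problem of consonance; see \citet{RSW11}, \citet{GHS21} and, for combinations of $p$-values by generalized means, \citet{Tian23}.

This paper finds the best local error control that the graphical interpretation allows for ERL and Area. Put $N=J+1$. Theorem~\ref{thm:main} gives an envelope for which the equivalence of \citet{MMKN22} holds without any assumption on ties, and it adds two finite-sample statements about the individual crossings. Theorem~\ref{thm:sym} shows that the resulting FWER bound, $\min\{1,\alpha+(n-2)/N\}$, is exactly optimal among symmetric rules. Theorem~\ref{thm:all} removes the restriction to symmetric rules and gives the optimal rates asymptotically. Theorem~\ref{thm:gauss} shows that exact control fails already in the two-group model with independent Gaussian errors.

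\subsection{Introductory example}

Take $\alpha=0.05$, $N=100\,000$ and $n=40$, with the null hypothesis true at $20$ locations. Let the $2625$ highest curves at the null locations form $20$ disjoint groups, and let the observed curve be a uniformly chosen one of the $N$ curves. With probability $0.525$ it belongs to the group of some null location $r$. In that case, let the $2500$ curves ranked $126$ to $2625$ at $r$ fill the top $125$ ranks of the $20$ other locations.

Exactly $5000=\alpha N$ curves then reach rank $125$ or better somewhere. For each of the three measures, these are the curves left out of the envelope of \citet{MMKN22}. They include the whole group of $r$, so the observed curve crosses that envelope at $r$. Its FWER is thus at least $0.525$, despite the large number of permutations. The envelope constructed below has FWER at most $0.05038$ in this and every other tie-free configuration of this size.

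Ties cause a separate problem. For $\alpha=1/3$ and the curves $T_0=(1,1)$, $T_1=(1,0)$, $T_2=(0,1)$, the ERL test rejects, yet $T_0$ nowhere exceeds the maximum of $T_1$ and $T_2$. The assumption on ties can therefore be dropped only if the envelope is changed.

\section{Multiple testing correction for permutation methods}

Let $I$ be a set of $n$ locations. Let $T_0(r)$, $r\in I$, be the observed statistic and $T_1(r),\dots,T_J(r)$ its permuted versions, large values being significant. We regard them as an array with $N=J+1\ge3$ rows (curves) and $n$ columns (locations). We assume that $k=\alpha N$ is an integer with $1\le k\le J$. Rounding $\alpha N$ down changes none of the tests.

Let $I_0\subseteq I$ be the set of null locations, and $n_0=|I_0|$. Our basic assumption is
\begin{equation}\label{eq:E}
\text{the vectors } (T_j(r))_{r\in I_0},\ j=0,\dots,J,\ \text{are exchangeable.}\tag{E}
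\end{equation}
The other columns are arbitrary. Condition \eqref{eq:E} holds for random permutations of the raw data if $T(r)$ uses only the data at $r$ and the subjects' data on $I_0$ are exchangeable \citep{HG18}. The FWER of a procedure is the probability that it rejects some $r\in I_0$.

We use \eqref{eq:E} in the following form. If $f_0,\dots,f_J$ are computed from the null columns in a way that commutes with relabelling the curves, then
\begin{equation}\label{eq:avg}
\E f_0=\frac1N\,\E\sum_{j=0}^Jf_j .
\end{equation}

\subsection{The ERL and area measures}

Both measures give each entry a \emph{level} $\rho_j(r)\in\{1,\dots,N\}$ and a \emph{weight} $w_j(r)\in[0,1]$, computed from column $r$ alone. For ERL,
\[
\rho_j(r)=\#\{i:T_i(r)\ge T_j(r)\},\qquad w_j(r)=1 .
\]
For Area, let $T_{[0]}\le\dots\le T_{[J]}$ be the ordered values of the column. Untied values have the continuous ranks
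\[
c_{[j]}=j+\frac{T_{[j]}-T_{[j-1]}}{T_{[j+1]}-T_{[j-1]}}\qquad(0<j<J),
\]
\[
c_{[0]}=\exp\Big(-\frac{T_{[1]}-T_{[0]}}{T_{[J]}-T_{[1]}}\Big),\qquad
c_{[J]}=N-\exp\Big(-\frac{T_{[J]}-T_{[J-1]}}{T_{[J-1]}-T_{[0]}}\Big),
\]
where an exponential with zero denominator is read as $0$. A block of ties in positions $j,\dots,j'$ gets $(j+j'+1)/2$. (The arXiv version of \citet{MMKN22} prints $J$ for $N$ in $c_{[J]}$; we follow the continuous ranks of \citet{MKM26}.) With $C_j(r)=N-c_j(r)$, put
\[
\rho_j(r)=\max\{1,\lceil C_j(r)\rceil\},\qquad w_j(r)=\rho_j(r)-C_j(r).
\]
For both measures, equal values in a column have equal levels and larger values have strictly smaller levels. In a column without ties, the level is the rank from the top and all weights are positive.

For nonempty $S\subseteq I$ define the extreme level and its extent,
\[
R_j(S)=\min_{r\in S}\rho_j(r),\qquad
W_j(S)=\sum_{r\in S}w_j(r)\,\1\{\rho_j(r)=R_j(S)\},
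\]
and put $R_j(\emptyset)=\infty$. Area orders the curves on $S$ by $R_j(S)-W_j(S)/n$. ERL orders them lexicographically by their increasingly sorted levels on $S$. In both cases, curve $i$ is strictly more extreme than curve $j$ on $S$ if
\begin{equation}\label{eq:order}
R_i(S)<R_j(S),\qquad\text{or}\qquad R_i(S)=R_j(S)\ \text{ and }\ W_i(S)>W_j(S).
\end{equation}
If both quantities agree, Area declares a tie, while ERL goes on to the next levels.

For a measure $M$, let $p^M(S)$ be the proportion of the $N$ curves that are at least as extreme as $T_0$ on $S$. Then $p^M=p^M(I)$ is the global $p$-value. Note that $p^M(S)\le\alpha$ if and only if fewer than $k$ of $T_1,\dots,T_J$ are at least as extreme as $T_0$ on $S$. At most $k$ curves would be rejected in the role of $T_0$, so \eqref{eq:avg} gives $\Pr(p^M(I_0)\le\alpha)\le\alpha$.

\subsection{The step-down $p$-min approach}

For $l\ge1$ put
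\[
S_l=\{r\in I:\rho_0(r)\ge l\},\qquad Q_l=\#\{j\ge1:R_j(S_l)\le l\}.
\]
Let $\ell$ be the largest integer in $\{0,\dots,N\}$ such that $Q_l<k$ for all $1\le l\le\ell$. Rejecting the locations with $\rho_0(r)\le\ell$ is the step-down procedure of \citet{WY93}, in the form given by \citet{XR20}. The remaining locations form the set $S^*=S_{\ell+1}$.

\subsection{Graphical interpretation with local error control}

We apply the refined test once, to $S^*$, and let it move the threshold by at most one level:
\[
\hat\ell=\begin{cases}\ell+1&\text{if }S^*\ne\emptyset\text{ and }p^M(S^*)\le\alpha,\\ \ell&\text{otherwise.}\end{cases}
\]
Let $U_l(r)=\max\{T_j(r):0\le j\le J,\ \rho_j(r)>l\}$, with $\max\emptyset=-\infty$. Without ties this is the $(l+1)$th largest value at $r$, as in the rank envelope of \citet{M17}. With or without ties,
\begin{equation}\label{eq:cross}
T_0(r)>U_l(r)\iff\rho_0(r)\le l .
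\end{equation}
We call $U_{\hat\ell}$ the \emph{inner envelope} and $U_\ell$ the \emph{outer envelope}. The \emph{borderline set} $B=\{r:\ell<\rho_0(r)\le\hat\ell\}$ consists of the locations where $T_0$ crosses only the inner one. Finally, put
\[
x_j=\begin{cases}\infty&\text{if }R_j(S^*)\le\ell,\\ W_j(S^*)&\text{if }R_j(S^*)=\ell+1,\\ 0&\text{otherwise,}\end{cases}
\]
and let the \emph{tolerance} $\kappa$ be the $k$th largest of $x_1,\dots,x_J$.

\begin{theorem}\label{thm:main}
Let $M$ be the ERL or the Area measure. Pointwise ties are allowed.
\begin{enumerate}
\item For every array, $T_0(r)>U_{\hat\ell}(r)$ for some $r\in I$ if and only if $p^M\le\alpha$.
\item Assume \eqref{eq:E} and $n_0\ge1$, and let $\tau$ be the largest multiplicity of a value within a null column. Then
\[
\Pr\big(T_0(r)>U_{\hat\ell}(r)\text{ for some }r\in I_0\big)\le\alpha+\frac{n_0\,\E\tau-1}{N}.
\]
If there are no pointwise ties and $n\ge2$, this probability is at most $\min\{1,\alpha+(n-2)/N\}$, whatever $I_0$ is.
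\item Assume \eqref{eq:E}. With probability at least $1-\alpha$, the curve $T_0$ crosses the outer envelope at no null location and, simultaneously,
\[
\sum_{r\in B\cap I_0}w_0(r)\le\kappa .
\]
In particular, for ERL, at most $\kappa$ crossings of the inner envelope are false on this event.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:next}
\hat\ell=\ell+1\quad\Longrightarrow\quad R_0(S^*)=\ell+1 .
\end{equation}
Since $S^*\neq\emptyset$, we have $\ell<N$ and hence $Q_{\ell+1}\ge k$. If $R_0(S^*)>\ell+1$, the curves counted by $Q_{\ell+1}$ are more extreme than $T_0$ on $S^*$. This contradicts $p^M(S^*)\le\alpha$.

\emph{Part 1.} Write $R=R_0(I)$, so that $S_l=I$ for $l\le R$. By \eqref{eq:cross}, a crossing occurs if and only if $R\le\hat\ell$. If $R\le\ell$, a crossing occurs. Moreover, every permuted curve at least as extreme as $T_0$ is counted by $Q_R<k$, so $p^M\le\alpha$. If $R>\ell$, then $S^*=I$. In this case $p^M>\alpha$ gives $\hat\ell=\ell<R$, while $p^M\le\alpha$ gives $\hat\ell=\ell+1=R$ by \eqref{eq:next}.

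\emph{Part 2.} Write $l_0=R_0(I_0)$, so that $I_0\subseteq S_{l_0}$. A false crossing means $l_0\le\hat\ell$. If $l_0\le\ell$, then
\begin{equation}\label{eq:outer}
\#\{j\ge1:R_j(I_0)\le l_0\}\le Q_{l_0}<k .
\end{equation}
If $l_0=\hat\ell=\ell+1$, then $I_0\subseteq S^*$. Every curve with $R_j(I_0)<l_0$ is then more extreme than $T_0$ on $S^*$, and there are fewer than $k$ such curves.

In both cases $R_0(I_0)\le l^*$, where $l^*$ is the $k$th smallest of $R_0(I_0),\dots,R_J(I_0)$. At most $k-1$ curves have $R_j(I_0)<l^*$. At most $\tau n_0$ curves have $R_j(I_0)=l^*$, because each null column gives level $l^*$ to at most $\tau$ curves. Now \eqref{eq:avg} with $f_j=\1\{R_j(I_0)\le l^*\}$ gives the first bound.

Without ties $\tau=1$, and the second bound follows if $n_0\le n-1$. If $n_0=n$, Part~1 shows that the probability equals $\Pr(p^M\le\alpha)\le\alpha$.

\emph{Part 3.} We may assume $n_0\geq1$. Consider the event $p^M(I_0)>\alpha$, whose probability is at least $1-\alpha$. On this event $l_0>\ell$, since \eqref{eq:outer} would imply $p^M(I_0)\le\alpha$. So the outer envelope has no false crossing, and $I_0\subseteq S^*$.

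If $B\cap I_0=\emptyset$, there is nothing more to prove. Otherwise $l_0=\ell+1$ and the sum equals $W_0(I_0)$. At least $k$ permuted curves are at least as extreme as $T_0$ on $I_0$. By \eqref{eq:order}, each of them has either $R_j(I_0)\le\ell$, or $R_j(I_0)=\ell+1$ and $W_j(I_0)\ge W_0(I_0)$. Since $I_0\subseteq S^*$, each has $x_j\ge W_0(I_0)$. Hence $\kappa\ge W_0(I_0)$.
\end{proof}

The argument for Part~3 is the one behind permutation-based post hoc bounds \citep{Mein06,BNR20,VFG23}, applied to the orderings \eqref{eq:order}.

If $B\ne\emptyset$, fewer than $k$ permuted curves have $x_j>x_0$, so $\kappa\le x_0=\sum_{r\in B}w_0(r)<\infty$. For Area without ties the first inequality is strict, because $x_j=x_0>0$ also makes curve $j$ at least as extreme as $T_0$. Thus the probability that the inner Area envelope is crossed, but only at null locations, is at most $\alpha$.

\section{Least favourable experiments}

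A \emph{rule} maps the array, and possibly an independent random number, to a set of rejected locations. It is \emph{compatible} with $M$ if this set is nonempty whenever $p^M\le\alpha$. It is \emph{symmetric} if it is nonrandomized and permuting the columns permutes its decisions accordingly. The inner envelope is symmetric and compatible. So is the envelope of \citet{MMKN22} on tie-free arrays. The step-down envelopes of \citet{MKM26} are compatible, since their first step assigns the global $p$-value to one location.

The \emph{worst-case FWER} of a rule is the supremum of its FWER over all sets $I_0$ and all laws without pointwise ties that satisfy \eqref{eq:E}. Let $\cE^M$ be the infimum of the worst-case FWER over all compatible rules, and $\cE^M_{\sym}$ the infimum over the symmetric ones. Taking $I_0=I$ and all columns equal shows that $\cE^M\ge\alpha$.

Our experiments start from an array with unlabelled rows and assign the labels $0,\dots,J$ to the rows uniformly at random. The null columns are chosen independently of the labelling, so \eqref{eq:E} holds. The other columns may depend on which row is labelled $0$. When a column is described by its highest rows, the remaining rows follow in any fixed order.

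Such experiments occur in permutation inference for the GLM. Compare one subject with $J$ controls by the difference of means, using all $N$ relabellings. Each column of statistics is then an increasing affine image of the corresponding column of data, and so has the same levels and weights.

\subsection{Symmetric rules}

For an array $X$, let $D(X)$ be the set of rows that the global test would reject in the role of $T_0$. The following lemma holds for any measure that treats the curves symmetrically.

\begin{lemma}\label{lem:dup}
Let $X^{(1)},\dots,X^{(m)}$ be tie-free arrays with the same first $t$ columns. Suppose that each further column of each array is a copy of one of these. Then $\cE^M_{\sym}\ge N^{-1}\big|\bigcup_iD(X^{(i)})\big|$.
\end{lemma}

\begin{proof}
Let the first $t$ columns be null. If the row labelled $0$ lies in some $D(X^{(i)})$, use the first such $X^{(i)}$ as the array; otherwise use $X^{(1)}$. In the first case the global test rejects, so a compatible rule rejects some location. A symmetric rule makes the same decision at identical columns, so it also rejects a null location.
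\end{proof}

In particular, suppose that $|D(X^{(i)})|=k$ for all $i$. Then strong control by a symmetric compatible rule forces all the sets $D(X^{(i)})$ to coincide. The test must ignore how often each column occurs, and ERL and Area are designed to do the opposite.

\begin{theorem}\label{thm:sym}
For $M=\erl$ and $M=\area$, and for all $n\ge2$, $N\ge3$ and $\alpha=k/N\in(0,1)$,
\[
\cE^M_{\sym}=\min\Big\{1,\ \alpha+\frac{n-2}{N}\Big\},
\]
and the inner envelope attains this value. Hence a symmetric compatible rule with strong control at level $\alpha$ exists if and only if $n\le2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound put $t=\min\{n-1,N-k+1\}$. Let the columns $z_1,\dots,z_t$ each contain the values $1,\dots,N$. Give ranks $1,\dots,k-1$ to the same $k-1$ rows in all of them. Choose $t$ further rows, and give rank $k$ in $z_u$ to the $u$th of these. Let $X^{(u)}$ consist of $z_1,\dots,z_t$ followed by $n-t\ge1$ copies of $z_u$.

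In $X^{(u)}$, only the $k-1$ top rows have extreme level below $k$. The $u$th further row has level $k$ at least twice, and every other row has it at most once. All weights at level $k$ are equal and positive. By \eqref{eq:order}, $D(X^{(u)})$ contains the top rows and the $u$th further row. The union of these sets therefore has at least $k-1+t=\min\{k+n-2,N\}$ elements, and Lemma~\ref{lem:dup} applies.
\end{proof}

Duplication also shows that the tolerance in Theorem~\ref{thm:main} cannot be lowered. Let every row be highest in exactly $m$ null columns, and add one copy of a column in which $T_0$ is highest. For ERL we get $\ell=0$, $|B|=m+1$ and $\kappa=m$, and exactly $m$ crossings are false with probability one.

\subsection{Arbitrary rules}

A randomized rule can choose between identical columns, so Lemma~\ref{lem:dup} does not apply to it. This freedom helps for Area, but asymptotically not for ERL. Let $h$ be the function on $[0,\infty)$ that equals $m/(m+1)$ at each integer $m$ and is linear in between. It is increasing, concave and $\frac12$-Lipschitz.

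\begin{theorem}\label{thm:all}
Let $N\to\infty$ with $\alpha$ in a compact subset of $(0,1)$. Then, uniformly in $n\ge1$,
\begin{align}
\cE^{\erl}&=\min\Big\{1,\ \alpha+\frac nN\Big\}-O\big(N^{-1/3}\log N\big),\label{eq:erl}\\
\cE^{\area}&=\alpha+(1-\alpha)\,h\Big(\frac{n}{(1-\alpha)N}\Big)-O\big(N^{-1/2}\big).\label{eq:area}
\end{align}
The leading terms are upper bounds for every $N$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For ERL use Theorem~\ref{thm:main}. For Area, whenever $p^{\area}\le\alpha$, reject one location drawn uniformly from $A=\{r:\rho_0(r)=R_0(I)\}$.

Assume $n_0\ge1$. Let $D$ be the set of curves that the Area test on $I_0$ would reject, so $|D|\le k$. Let $l^*$ be the $k$th smallest of the $R_j(I_0)$, and let $m_j$ be the number of null locations with $\rho_j(r)=l^*$. Then $\sum_jm_j=n_0\le n$.

Suppose that $0\notin D$, $p^{\area}\le\alpha$ and $A\cap I_0\ne\emptyset$. Then $R_0(I_0)=R_0(I)$. Fewer than $k$ curves have $R_j(I)<R_0(I)$, so $R_0(I_0)\le l^*$. Strict inequality would give $0\in D$. Hence $R_0(I_0)=l^*$ and $|A\cap I_0|=m_0$.

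Moreover, $A\not\subseteq I_0$. Otherwise $T_0$ would have the same extreme level and extent on $I_0$ as on $I$. Passing from $I_0$ to $I$ either lowers $R_j$, or keeps it and does not lower $W_j$. We would thus get $p^{\area}(I_0)\le p^{\area}\le\alpha$, that is, $0\in D$.

So when $0\notin D$, the conditional error probability is at most $m_0/(m_0+1)=h(m_0)$. By \eqref{eq:avg},
\[
\mathrm{FWER}\le\frac1N\,\E\Big[|D|+\sum_{j\notin D}h(m_j)\Big]\le\frac1N\Big[k+(N-k)\,h\Big(\frac n{N-k}\Big)\Big].
\]
In the last step we enlarged $D$ to $k$ elements, using $h\le1$, and applied Jensen's inequality.

\emph{Scheme of the lower bounds.} We form a list of null columns and a list of other columns, both of fixed length. We then place all $n$ columns in an independent uniformly random order. The set $I_0$ is now random, but \eqref{eq:E} holds given $I_0$. So the worst-case FWER of a rule is at least its overall error probability.

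Suppose that, given the labelling and the observed array, each location is non-null with probability at most $\eta$. Then a rule that rejects something errs with conditional probability at least $1-\eta$, as one sees from the first location it rejects.

In both constructions, the same $e$ \emph{leading} rows occupy ranks $1,\dots,e$ in every column, where $e\le k$. If $T_0$ is a leading row, the global test rejects. A further row, denoted by $*$, has rank $e+1$ in a column $z_*$.

\emph{Lower bound for Area.} Put $e=k-2$ and $b=\lceil\sqrt N\rceil$. If $n\le b$, the bound $\cE^{\area}\ge\alpha$ suffices. Otherwise take $N-k$ further rows $u$, and integers $m_u\ge0$ that differ by at most one and sum to $n-1-b$. For $m_u\ge1$, let $z_u$ be a column in which row $u$ has rank $e+1$ and weight $1/(2m_u)$. This is possible because, at a rank between $2$ and $N-1$, the weight is the relative position of the value between its two neighbours.

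The null list consists of $b$ copies of $z_*$ and $m_u$ copies of each $z_u$. There is one other column. It is $z_u$ if $T_0$ is a row $u$ with $m_u\ge1$, and $z_*$ otherwise.

If $T_0$ is such a row $u$, its extent at level $e+1$ exceeds $1/2$. Apart from $*$, every other row with extreme level $e+1$ has extent $1/2$. So at most $e+2=k$ curves, including $T_0$, are at least as extreme as $T_0$, and the test rejects. The non-null location is uniform among the $m_u+1$ copies of $z_u$, so the error probability is at least $h(m_u)$. If $T_0$ is a leading row, the same argument gives $b/(b+1)$. Therefore
\[
N\cE^{\area}\ge(k-2)\frac b{b+1}+(N-k)\,h\Big(\frac{n-1-b}{N-k}\Big)
\ge k+(N-k)\,h\Big(\frac n{N-k}\Big)-2-\frac k{b+1}-\frac{b+1}2,
\]
which proves \eqref{eq:area}.

\emph{Lower bound for ERL.} Here the non-null columns are hidden among many different levels. Put
\[
q=N^{-1/3},\quad d=\lceil2q^{-1}\log N\rceil,\quad b=\lceil d/q\rceil,\quad e=k-2d,\quad t=\min\{n-b,N-k\}.
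\]
For large $N$ we have $e\geq0$ and $N-k\ge d$. If $t<d$, then $n<b+d$ and the bound $\cE^{\erl}\ge\alpha$ suffices. So assume $t\ge d$.

Besides the leading rows and $*$, take $d-1$ \emph{filler} rows and $t$ \emph{cyclic} rows, the latter indexed by $\mathbb Z_t$. This uses $e+d+t\le N$ rows. In $z_*$, give ranks $e+2,\dots,e+d$ to the fillers. For $i\in\mathbb Z_t$, let $z_i$ be a column in which the cyclic row $i+a$ has rank $e+1+a$, for $a=0,\dots,d-1$. Thus the cyclic row $u$ has level at most $e+d$ exactly in the columns $z_i$ with $i\in V_u=\{u,u-1,\dots,u-d+1\}$. It has each of the levels $e+1,\dots,e+d$ in one of them.

Let $K\subseteq\mathbb Z_t$ contain each element independently with probability $1-q$. The null list consists of the $z_i$ with $i\in K$, completed to length $n-d$ by copies of $z_*$. If $T_0$ is the cyclic row $u$, the other list consists of the $z_i$ with $i\in V_u\setminus K$, completed to length $d$ by copies of $z_*$. Otherwise it consists of $d$ copies of $z_*$.

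We claim that, given the labelling and the observed array, each location is non-null with probability at most $q$. The array contains at least $n-t\ge b$ copies of $z_*$. Given also $K$, the non-null ones form a uniformly random subset of them, of size at most $d\le qb$. This proves the claim for the copies of $z_*$. A column $z_i$ can be non-null only if $T_0$ is a cyclic row $u$ and $i\in V_u\setminus K$. In that case the observed columns are the $z_i$ with $i\in K\cup V_u$, together with copies of $z_*$. The array is therefore independent of $K\cap V_u$, and each $z_i$ with $i\in V_u$ is non-null with conditional probability exactly $q$.

It remains to show that the test rejects when $T_0$ is a cyclic row $u$. This row has each of the levels $e+1,\dots,e+d$ exactly once. Any other cyclic row $v$ has each of them at most once, so it is strictly less extreme unless $V_v\subseteq K\cup V_u$. At most $2d-1$ sets $V_v$, including $V_u$, meet $V_u$. The probability that any of the others is contained in $K$ is at most $t(1-q)^d\le1/N$. Outside this event, at most $e+1+(2d-1)=k$ curves are at least as extreme as $T_0$, since only $*$ and cyclic rows can have level $e+1$. The test then rejects. Hence
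\[
\cE^{\erl}\ge(1-q)\,\frac{e+t-1}N\ge\min\Big\{1,\alpha+\frac nN\Big\}-q-\frac{2d+b+1}N,
\]
which proves \eqref{eq:erl}.
\end{proof}

\subsection{Independent Gaussian errors}

The experiments above use dependence between null and non-null columns. The failure of strong control does not need it. Consider two groups of $s/2$ subjects, and let $u\in\mathbb R^s$ have entries $\pm s^{-1/2}$ according to the group. Let
\begin{equation}\label{eq:glm}
Y(r)=\beta(r)u+\epsilon(r),\qquad r\in I,
\end{equation}
with all errors independent standard normal, and put $I_0=\{r:\beta(r)=0\}$. Let $T$ be the two-sample $F$-statistic, computed for the data and for $J$ independent uniform permutations. The next result reflects the familiar gap between detecting weak signals and locating them \citep{DJ04}.

\begin{theorem}\label{thm:gauss}
Fix $N$, $\alpha$ and $\varepsilon\in(0,1)$. For every sufficiently large $n$, and then every sufficiently large even $s$, each rule compatible with ERL or with Area has FWER above $1-\varepsilon$ for some $\beta$ in \eqref{eq:glm}. This holds even if the rule uses the raw data and the permutations.
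\end{theorem}

\begin{proof}
Put $q=\varepsilon/4$ and $\mu=n^{-1/8}$. Draw the $\beta(r)$ independently, equal to $\mu$ with probability $q$ and to $0$ otherwise. The likelihood ratio at $r$ is $\exp(\mu\langle u,Y(r)\rangle-\mu^2/2)$. The variables $\langle u,Y(r)\rangle-\beta(r)$ are standard normal for every $s$, and $\mu\sqrt{\log n}\to0$. So for large $n$, with probability at least $1-\varepsilon/4$, all $n$ ratios are at most $2$. On this event each location is non-null with posterior probability at most $2q=\varepsilon/2$. It suffices to show that $\Pr(p^M\le\alpha)\ge1-\varepsilon/4$, for then the average FWER is at least $(1-\varepsilon/2)^2>1-\varepsilon$.

We have $T_j(r)=\langle u_j,Y(r)\rangle^2/\hat\sigma_j^2(r)$, where $u_0=u$, the other $u_j$ are random permutations of $u$, and $\hat\sigma_j^2(r)$ is the residual variance. Fix $n$ and let $s\to\infty$. Then $\hat\sigma^2_j(r)\to1$ in probability. For $i\ne j$, the product $\langle u_i,u_j\rangle$ has mean $0$ and variance $1/(s-1)$. Hence the array converges in law to
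\[
X_j(r)=\big(Z_j(r)+\beta(r)\1\{j=0\}\big)^2,
\]
where the $Z_j(r)$ are independent standard normal variables, independent of $\beta$.

For one column of $X$ put $g_j=w_j\1\{\rho_j=1\}\in[0,1]$, and fix $j\ge1$. If $\beta(r)=0$, then $\E_0(g_0-g_j)=0$. If $\beta(r)=\mu$, the column has density $e^{-\mu^2/2}\cosh(\mu\sqrt{X_0})$ with respect to its null law. Exchanging the indices $0$ and $j$ in the term with $g_j$ gives
\[
\E_\mu(g_0-g_j)=e^{-\mu^2/2}\,\E_0\Big[g_0\big(\cosh(\mu\sqrt{X_0})-\cosh(\mu\sqrt{X_j})\big)\Big]
\ge\frac{\mu^2}2e^{-\mu^2/2}\,\E_0\big[g_0(X_0-X_j)\big].
\]
The inequality follows from the power series of $\cosh$, since $X_0>X_j$ when $g_0>0$. The last expectation is positive and does not depend on $n$.

The variables $g_0(r)-g_j(r)$, $r\in I$, are thus independent, bounded by $1$ in absolute value, and have mean at least a positive constant times $n^{-1/4}$. By Chebyshev's inequality, the event
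\[
\sum_rg_0(r)>\max_{j\ge1}\sum_rg_j(r)
\]
has probability tending to $1$ as $n\to\infty$. The tie-free arrays satisfying this inequality form an open set, on which $p^M=1/N\le\alpha$ by \eqref{eq:order}. The portmanteau theorem completes the proof.
\end{proof}

\section{Computational details}

Both envelopes and the tolerance can be computed in $O(nN\log N)$ operations, the cost of ranking the columns. The only step that needs comment is the computation of all the $Q_l$. Curve $j$ is counted by $Q_l$ exactly when $l\in\bigcup_r[\rho_j(r),\rho_0(r)]$.

Visit the locations in decreasing order of $\rho_0(r)$. For each $j$, store the smallest level $a_j$ seen so far, initially $N+1$. The levels newly covered at $r$ form the possibly empty interval $[\rho_j(r),\min\{\rho_0(r),a_j-1\}]$, which can be added to an array of differences in constant time. Cumulative sums then give $Q_1,\dots,Q_N$, and hence $\ell$. One application of the global test to $S^*$ gives $\hat\ell$, and the extents on $S^*$ give $\kappa$.

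\section{Discussion}

Table~\ref{tab:summary} compares the three measures. The first row is known. Cont is the minimum of the pointwise scores $C_j(r)$, so the argument of \citet{WY93} applies to it, and \citet{MKM26} give the corresponding step-down envelope. The other two rows show the price of accumulating evidence over locations.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Measure & Symmetric rules (exact) & All rules ($N\to\infty$)\\
\hline
Cont & $\alpha$ & $\alpha$\\
Area & $\min\{1,\alpha+(n-2)/N\}$ & $\alpha+(1-\alpha)\,h\big(n/((1-\alpha)N)\big)$\\
ERL & $\min\{1,\alpha+(n-2)/N\}$ & $\min\{1,\alpha+n/N\}$\\
\hline
\end{tabular}
\caption{Smallest worst-case FWER of a rule that rejects some location whenever the global test rejects, for $n\ge2$ locations and no pointwise ties.}\label{tab:summary}
\end{table}

For both ERL and Area, the optimal rate tends to $\alpha$ if and only if $n/N\to0$. This identifies the regime in which asymptotic strong control is possible, and it is the regime in which ties do little harm to $p$-min. In the brain example of \citet{MMKN22}, with $175\,493$ voxels and $100\,000$ permutations, the value in Theorem~\ref{thm:sym} is $1$. This is a worst case, not an estimate for those data. Part~3 of Theorem~\ref{thm:main} remains valid at such sizes.

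The results have some limits. For unrestricted rules the optimum is determined only up to the remainders in Theorem~\ref{thm:all}. The sharp values refer to the whole model \eqref{eq:E} without ties, and they may be smaller in submodels. Finally, permuting residuals in the presence of nuisance regressors gives \eqref{eq:E} only approximately, in which case only the first part of Theorem~\ref{thm:main} is guaranteed.

\section{Conclusions}

The equivalence between the ERL or Area test and the crossing of an envelope can be kept without any assumption on ties. It can be combined with a finite-sample bound on the strong FWER, and in the absence of ties no symmetric rule improves on that bound. The choice of method should depend on the intended claim.
\begin{itemize}
\item If every crossing is to be reported as a discovery and $n$ is small compared with $N$, the inner envelope may be used; without ties its excess error is at most $(n-2)/N$.
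\item If every crossing is to be reported and $n$ is comparable to $N$ or larger, one should use Cont or the outer envelope.
\item If the global power of ERL or Area is wanted for large $n$, both envelopes should be drawn and $\kappa$ reported. With confidence $1-\alpha$, all outer crossings are then true discoveries, and the false ones between the envelopes have total weight at most $\kappa$.
\end{itemize}

\end{document}
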